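# Universal hydrodynamic-memory factor in the NMR signal of Brownian particles of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field-gradient nuclear magnetic resonance (NMR) is a standard probe of the thermal motion of suspended particles. In liquids this motion has hydrodynamic memory, whose effect on the signal has so far been calculated for a spin that follows the centre of a sphere. Here the problem is treated within linearized fluctuating hydrodynamics for rigid particles of any shape and mass distribution, any positions of the spins in them, and any gradient waveform. It is proved that the memory multiplies the classical signal by a factor that depends only on the liquid and the waveform, with an explicit error bound valid at all times and for all shapes. For the steady-gradient Hahn echo at time $2\delta$, the error in the exponent is at most $1.9(\tau_p/\delta)^{3/2}$ times its classical value, where $\tau_p$ depends on the particle only through its diameter and density contrast. The power 3/2 is optimal. A sharp all-time lower bound on the attenuation is also obtained, in which the sphere is extremal among particles of given diameter and excess mass.

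## 1. Introduction

NMR in a magnetic-field gradient converts random displacements of spins into a loss of signal, from which diffusion coefficients are routinely determined [1, 2]. The usual formulas assume that the velocity of a spin has no memory. For Brownian motion (BM) in a liquid this is not so, because the vorticity shed by a particle continues to act on it. Lisý and Tóthová [3] calculated the resulting attenuation from the Langevin equation with the Boussinesq–Basset force. For the steady-gradient and Hahn echo experiments they found relative corrections of order $(\tau_R/t)^{1/2}$. Here $\tau_R=R^2\rho/\eta$, $R$ is the particle radius, and $\rho$ and $\eta$ are the density and viscosity of the liquid. The subsequent account [4] uses the same hydrodynamic model. These results rest on the exact solution for a translating sphere, so they do not cover rods, platelets or aggregates. Even for a sphere they omit the rotational displacement of off-centre spins, which is known from memoryless theory to be significant [5].

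For other shapes, the fluctuation–dissipation theorem was established by Hauge and Martin-Löf [6]. The leading square-root term in the low-frequency response of a given body, and the associated long-time tails, are classical [6–9]. Solutions at all frequencies exist for special shapes such as spheroids and disks [10, 11]. The asymptotic results do not say how large the error is at a given pulse duration when the shape is unknown. Rigorous inequalities for general shapes are available for steady flow, by comparison with enclosing bodies [12] or with the electrostatic capacitance [13], but they contain no memory.

In the present paper we obtain two estimates that hold for all shapes and all frequencies, Eqs. (23) and (25). To our knowledge both are new. The derivation combines the method of induced forces [14] with the plane-wave (Radon) decomposition familiar from scattering theory [15], which reduces the problem to integral operators on an interval. Section 2 gives the model-independent formulas for the attenuation, and Section 3 the hydrodynamic estimates. In Section 4 they yield the main results, Eqs. (27), (29) and (35).

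## 2. NMR signal attenuation for an arbitrary gradient waveform

Let $\mathbf g(t')$, $0<t'<t$, be a bounded effective gradient, which includes the sign changes due to refocusing pulses. As in [3], the phase of a spin with trajectory $\mathbf X$ and gyromagnetic ratio $\gamma_n$ is referred to its initial position:

$$\phi=-\gamma_n\int_0^t\mathbf g(t')\cdot[\mathbf X(t')-\mathbf X(0)]\,dt'=-\int\mathbf q\cdot\dot{\mathbf X}\,dt',\qquad \mathbf q(t')=\gamma_n\int_{t'}^t\mathbf g\,dt''. \tag{1}$$

We set $\mathbf q=0$ outside $[0,t]$.

Suppose that $\dot{\mathbf X}$ is a stationary, centred Gaussian process with a symmetric, integrable correlation tensor $C(t)$. Let $\tilde C(s)$ be its Laplace transform and $D(\omega)=\operatorname{Re}\tilde C(i\omega)$. Then $\langle e^{i\phi}\rangle=e^{-\Phi}$, where [2]

$$\Phi=\tfrac12\langle\phi^2\rangle=\int_{-\infty}^\infty\hat{\mathbf q}^*\cdot D(\omega)\hat{\mathbf q}\,\frac{d\omega}{2\pi}. \tag{2}$$

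The hat denotes the Fourier transform. The Einstein theory replaces $D(\omega)$ by $D=D(0)$ and gives $\Phi_E=\int\mathbf q\cdot D\mathbf q\,dt'$. For a fixed gradient direction, $\mathbf q=q\mathbf e$ with $|\mathbf e|=1$, we put $b=\int q^2dt'$. The signal of a dilute sample and its classical counterpart are then

$$S=\overline{e^{-\Phi}},\qquad S_E(b)=\overline{\exp(-b\,\mathbf e\cdot D\mathbf e)}. \tag{3}$$

The bar averages over the particles, their orientations and the spin sites. The phase distribution of the whole sample need not be Gaussian.

We shall also need a relation between $\Phi$ and $\tilde C$ at real $s$. Assume that

$$\mathbf e\cdot C(t)\mathbf e=\int_0^\infty e^{-\lambda|t|}\,d\sigma(\lambda),\qquad d\sigma\ge0, \tag{4}$$

and that $q$ is, up to its sign, nonnegative and log-concave. The ramp of a steady gradient, the triangle of the Hahn echo and the trapezoid of the pulsed echo all have this property. Then

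$$b\,\mathbf e\cdot\tilde C(s_q)\mathbf e\le\Phi\le\tfrac43\,b\,\mathbf e\cdot\tilde C(s_q)\mathbf e,\qquad s_q=\frac{2b}{(\int q\,dt')^2}. \tag{5}$$

To prove this, let $\chi(t')=b^{-1}\int q(t'')q(t''+t')\,dt''$, so that

$$\Phi=b\int d\sigma(\lambda)\int_0^\infty e^{-\lambda t'}\chi(t')\,dt'.$$

The function $\chi$ is log-concave, being a convolution of log-concave functions [16]. It satisfies $0\le\chi\le\chi(0)=1$ and $\int_0^\infty\chi\,dt'=1/s_q$. Since $\ln\chi+s_qt'$ is concave and vanishes at zero, the difference $\chi-e^{-s_qt'}$ is nonnegative up to some $t_1$ and nonpositive afterwards. Its integral is zero. Multiplying it by $e^{-\lambda t'}-e^{-\lambda t_1}$ and integrating gives $\int_0^\infty e^{-\lambda t'}\chi\,dt'\ge(\lambda+s_q)^{-1}$, which is the lower bound.

Because $\chi\le1$, the same integral is at most $(1-e^{-\lambda/s_q})/\lambda$. The function $(1+1/y)(1-e^{-y})$ tends to 1 at $y=0$ and $y=\infty$. At a stationary point $e^y=1+y+y^2$, and its value is $(1+y)^2/(1+y+y^2)\le4/3$. This gives the upper bound.

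## 3. Hydrodynamic Brownian motion of a particle of arbitrary shape

### 3.1. The model

The particle occupies the closure $K$ of a bounded Lipschitz domain of diameter $2R$, in an unbounded incompressible liquid with no slip. The mass density $\varrho(\mathbf r)$ equals $\rho$ outside $K$ and lies between two positive constants inside. We define

$$\tau_R=\frac{R^2\rho}{\eta},\qquad\mu=\sup_K\Big|\frac\varrho\rho-1\Big|,\qquad\tau_p=(1+\mu)\tau_R,\qquad M_e=\int_K\max(\varrho-\rho,0)\,d^3r. \tag{6}$$

The spin is fixed at any point $\mathbf r_0\in K$.

We use linearized fluctuating hydrodynamics [6], of which the model in [3] is a special case. Translational and angular velocities and their coupling are retained, while the equations are written for the initial configuration. Physically, this requires that the particle turn only through a small angle during the sequence. For a sphere with $R=1\,\mu$m in water the rotational time $8\pi\eta R^3/k_BT$ is about 6 s, whereas $\tau_R\approx1\,\mu$s. No further approximation is made.

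Let $V$ be the Hilbert space of divergence-free fields $v\in L^6(\mathbb R^3)$ with $\nabla v\in L^2$, with the scalar product

$$(u,v)=\eta\int\nabla u:\nabla v\,d^3r .$$

For complex fields the product is extended bilinearly, and $\|v\|^2=(v^*,v)$. Let $V_K$ consist of the fields that are rigid motions on $K$.

The joint response $u\in V_K\cap L^2$ of the liquid and the particle to a real force $\mathbf e$ applied at $\mathbf r_0$ satisfies the Laplace-transformed equations of motion. Their weak form is

$$(u,v)+s\int\varrho\,u\cdot v\,d^3r=\mathbf e\cdot v(\mathbf r_0)\quad\text{for all }v\in V_K\cap L^2. \tag{7}$$

By the Lax–Milgram lemma the solution exists and is unique for $s>0$ and for $s=i\omega\ne0$. It defines the symmetric admittance tensor by $u(\mathbf r_0)=Y(s)\mathbf e$. The steady solution $w\in V_K$ is defined by $(w,v)=\mathbf e\cdot v(\mathbf r_0)$ for all $v\in V_K$. Thus

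$$\mathbf e\cdot Y(0)\mathbf e=\|w\|^2,\qquad\mathbf e\cdot Y(s)\mathbf e=(w,u). \tag{8}$$

According to the fluctuation–dissipation theorem [6], the equilibrium velocity of the point $\mathbf r_0$ is stationary and Gaussian, with

$$\tilde C(s)=k_BT\,Y(s). \tag{9}$$

Equation (7) is the resolvent equation of a nonnegative self-adjoint operator in the kinetic-energy norm. The spectral theorem therefore gives the representation (4). For $s=i\omega$, the choice $v=u^*$ gives $\|u\|^2=\operatorname{Re}(w,u)$, so that

$$0\le\mathbf e\cdot\operatorname{Re}Y(i\omega)\mathbf e=\|u\|^2\le\|w\|^2. \tag{10}$$

For the centre of a homogeneous sphere of mass $M$, the admittance is the one underlying [3]:

$$Y_{\rm sph}(s)=\frac1{\gamma+\gamma(s\tau_R)^{1/2}+M^*s},\qquad\gamma=6\pi\eta R,\quad M^*=M+\tfrac23\pi\rho R^3. \tag{11}$$

### 3.2. Reduction to one dimension

Let $W$ be the orthogonal complement in $V$ of the fields that vanish on $K$, and let $\Pi$ be the orthogonal projection onto $W$. Note that $\Pi v=v$ on $K$. Within $W$, let $P$ be the orthogonal projection onto $W\cap V_K$, and $Q=1-P$. The definition of $w$ shows that $w\in W\cap V_K$.

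There is a bounded linear map $\mathcal E:V\to V\cap L^2$ with $\mathcal Ev=v$ on $K$. It is obtained by cutting off $v$ outside a ball containing $K$ and restoring zero divergence in a spherical shell [17]. By (7), the functional $(u,v)+s\rho\int u\cdot v\,d^3r$ on $V\cap L^2$ vanishes when $v=0$ on $K$. It is therefore unchanged by $v\to\mathcal Ev$, extends continuously to $V$, and equals $(f,v)$ for some $f\in W$. The field $f$ is the steady flow that the induced force would create.

In Fourier space $\hat u=k^2\hat f/(k^2+\alpha^2)$, where $\alpha=(s\rho/\eta)^{1/2}$ and $\operatorname{Re}\alpha>0$. We define symmetric operators $G$ and $\mathcal M$ on $W$ by

$$G=\Pi\,\frac{k^2}{k^2+\alpha^2},\qquad(v,\mathcal Mv')=\eta\int_K\Big(\frac\varrho\rho-1\Big)v\cdot v'\,d^3r .$$

With $U=\Pi u$, the rigidity of $u$ on $K$ and Eq. (7), tested with $\mathcal Ev$ for $v\in W\cap V_K$, give

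$$U=Gf,\qquad QGf=0,\qquad Pf=w-\alpha^2P\mathcal MU. \tag{12}$$

The best constant in $\int_K|v|^2\le c\int|\nabla v|^2$ is the norm of the kernel $(4\pi|\mathbf r-\mathbf r'|)^{-1}$ on $L^2(K)$. By Schur's test it is at most $\sup_{\mathbf r}\int_K(4\pi|\mathbf r-\mathbf r'|)^{-1}d^3r'$. At fixed volume this integral is largest for a ball centred at $\mathbf r$. The isodiametric inequality bounds the volume of $K$ by $4\pi R^3/3$. Hence $c\le R^2/2$ and

$$\|\mathcal M\|\le\mu R^2/2. \tag{13}$$

For $v\in W$ and a unit vector $\mathbf n$, define the profile $v_{\mathbf n}(p)$, $p\in\mathbb R$, by its Fourier transform $\hat v_{\mathbf n}(\kappa)=\eta\kappa^2\hat v(\kappa\mathbf n)$. Parseval's identity in spherical coordinates gives

$$(v,v')=\frac1{2\pi\eta}\Big\langle\int v_{\mathbf n}\cdot v'_{\mathbf n}\,dp\Big\rangle_{\mathbf n}, \tag{14}$$

where $\langle\cdot\rangle_{\mathbf n}$ is the average over directions. Let $I_{\mathbf n}$ be the smallest interval containing $\{\mathbf n\cdot\mathbf r:\mathbf r\in K\}$, and let $2R_{\mathbf n}\le2R$ be its length. We claim that there is a vector $\mathbf F(v)$, the total force, such that for almost all $\mathbf n$

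$$\operatorname{supp}v_{\mathbf n}\subset I_{\mathbf n},\qquad\int v_{\mathbf n}\,dp=(1-\mathbf{nn})\mathbf F(v). \tag{15}$$

Indeed, the distribution $j=-\eta\operatorname{curl}\nabla^2v$ takes the value $(v,\operatorname{curl}\psi)$ on a test field $\psi$, so it is supported in $K$. Its transform $\hat j=i\eta k^2\,\mathbf k\times\hat v$ is thus analytic. Since $\int|\hat j|^2k^{-4}d^3k<\infty$ and $\mathbf k\cdot\hat j=0$, it has the form $\hat j=i\mathbf k\times\mathbf F+O(k^2)$. Incompressibility gives

$$\hat v_{\mathbf n}(\kappa)=i\kappa^{-1}\,\mathbf n\times\hat j(\kappa\mathbf n).$$

Here $\hat j(\kappa\mathbf n)$ is the transform of the projection of $j$ onto the axis $\mathbf n$. This projection is supported in $I_{\mathbf n}$ and has zero integral, so its primitive is also supported in $I_{\mathbf n}$. This proves the first statement in (15), and the limit $\kappa\to0$ proves the second.

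For a constant vector $\mathbf c$, take a test field $\psi$ equal to $\mathbf c\times\mathbf r/2$ near $K$, and put $v^{\mathbf c}=\operatorname{curl}\psi$. Then $v^{\mathbf c}=\mathbf c$ on $K$, and the expansion of $\hat j$ gives

$$(v,v^{\mathbf c})=\mathbf F(v)\cdot\mathbf c. \tag{16}$$

Since $\Pi v^{\mathbf c}\in W\cap V_K$, it follows that $\mathbf F(Qv)=0$.

For a function $h(r)$, $r\ge0$, define an operator $N[h]$ on $W$ by

$$(v,N[h]v')=\frac1{2\pi\eta}\Big\langle\iint h(|p-p'|)\,v_{\mathbf n}(p)\cdot v'_{\mathbf n}(p')\,dp\,dp'\Big\rangle_{\mathbf n}.$$

The transform of $\frac\alpha2e^{-\alpha|p|}$ is $\alpha^2/(\kappa^2+\alpha^2)$, and $\langle1-\mathbf{nn}\rangle_{\mathbf n}=2/3$. Therefore

$$G=1-N\big[\tfrac\alpha2e^{-\alpha r}\big],\qquad(v,N[1]v')=\frac{\mathbf F(v)\cdot\mathbf F(v')}{3\pi\eta},\qquad QN[1]=0. \tag{17}$$

By (14) and (15), $\|N[h]\|$ is at most the norm on $L^2(-R,R)$ of any kernel that majorizes $|h(|p-p'|)|$. This is why the following estimates do not depend on the shape.

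### 3.3. The diffusion spectrum

Choose $R$ as the unit of length, and scale $\mathbf e$ so that $\|w\|=1$. By (16), $\mathbf F(w)=\mathbf e$. For $s=i\omega$ with $\omega>0$, put

$$x=(\omega\tau_R)^{1/2},\quad y=x/\sqrt2,\quad a_1=x^2,\quad a_2=\mu x^2,\quad z=a_1+a_2=\omega\tau_p .$$

Then $\alpha=(1+i)y$. The quantity to be bounded is

$$\mathcal R=\operatorname{Re}(w,U)-1+\frac{y|\mathbf e|^2}{6\pi\eta}.$$

Write $G=G'-iG''$ with real symmetric $G'$ and $G''$. The multiplier defining $G$ has modulus at most 1, so $\|G\|,\|G'\|\le1$. By (17),

$$G'=1-\tfrac y2N[1]+E,\qquad E=N\big[\tfrac y2\{1-e^{-yr}(\cos yr+\sin yr)\}\big],$$

$$G''=N\big[\tfrac y2e^{-yr}(\cos yr-\sin yr)\big].$$

These operators satisfy

$$\|E\|\le c_0x^3,\qquad\|G''\|\le y,\qquad\|Q(G-1)\|\le\frac{\sqrt2}3x^2,\qquad c_0=\frac{1/3+1/\sqrt5}{2\sqrt2}<0.276. \tag{18}$$

For the first bound, the derivative of $1-e^{-\theta}(\cos\theta+\sin\theta)$ is $2e^{-\theta}\sin\theta$. The kernel of $E$ is therefore majorized by $y^3(p-p')^2/2$. On $(-1,1)$ the kernel $(p-p')^2$ has the nonzero eigenvalues $-4/3$ and $2/3\pm2/\sqrt5$, which gives $c_0$. The second bound follows from $|e^{-\theta}(\cos\theta-\sin\theta)|\le e^{-\theta}(1+\theta)\le1$. For the third, $QN[1]=0$ allows us to subtract from $\frac\alpha2e^{-\alpha r}$ its value at $r=2/3$. The difference is majorized by $\frac12x^2|r-2/3|$. The Hilbert–Schmidt norm then gives the result, because $\int_{-1}^1\int_{-1}^1(|p-p'|-2/3)^2dp\,dp'=8/9$.

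Suppose first that $z\le1$. By (12), $f=w+f_1+f_2$ with $f_1=-ix^2P\mathcal MU$ and $f_2=Qf$. Equations (10) and (13) give $\|U\|\le1$ and $\|f_1\|\le a_2/2$.

The condition $QGf=0$ reads $QGf_2=-Q(G-1)(w+f_1)$. Multiply it by $f_2^*$ and take the real part. Since $\mathbf F(f_2)=0$, the left side is at least $(1-c_0x^3)\|f_2\|^2$. Hence

$$\|f_2\|\le\frac{\sqrt2}3\,a_1\,\frac{1+a_2/2}{1-c_0x^3}\le\frac{a_1}{\sqrt2}. \tag{19}$$

The last step uses $1+a_2/2\le\frac32(1-a_1/3)$ and $c_0x^3\le a_1/3$.

Substituting $U=G(w+f_1+f_2)$ into the definition of $\mathcal R$, we find

$$\mathcal R=(w,Ew)+\operatorname{Re}(Gw,f_2)+x^2\operatorname{Im}(PGw,\mathcal MU). \tag{20}$$

The first term is at most $c_0a_1^{3/2}$ in modulus. In the second, $(Gw,f_2)=(Q(G-1)w,f_2)$, whose modulus is at most $a_1^2/3$. For the third we use $\|\operatorname{Im}U\|\le\|G''w\|+\|f_1\|+\|f_2\|$. Its modulus is then at most

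$$\frac{a_2}2\Big(\|G'w\|\,\|\operatorname{Im}U\|+\|G''w\|\,\|\operatorname{Re}U\|\Big)\le\frac{a_2}2\Big(2y+\frac{a_2}2+\frac{a_1}{\sqrt2}\Big).$$

Altogether,

$$|\mathcal R|\le a_1^{1/2}\Big(c_0a_1+\frac{a_2}{\sqrt2}\Big)+\frac{a_1^2}3+\frac{a_1a_2}{2\sqrt2}+\frac{a_2^2}4. \tag{21}$$

At fixed $z$ the first term is largest for $a_1/z=[3(1-\sqrt2c_0)]^{-1}<0.547$. There it equals $(\sqrt2/3)(a_1/z)^{1/2}z^{3/2}<0.35z^{3/2}$. The other terms sum to at most $z^2/3$. Thus

$$|\mathcal R|\le0.35\,z^{3/2}+z^2/3\le z^{3/2},\qquad z\le1. \tag{22}$$

For $z>1$ we use (10) and $|\mathbf e|^2/6\pi\eta=\frac12(w,N[1]w)\le1$. They give $-1\le\mathcal R\le y$, so $|\mathcal R|\le z^{1/2}$.

Letting $\omega\to0$ in (22), with monotone convergence in the spectral representation, shows that $C$ is integrable and $D=k_BTY(0)$. Restoring the units, we have proved that for every particle, every real vector $\mathbf e$ and every frequency,

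$$\left|\mathbf e\cdot\Big[D(\omega)-D+\frac{k_BT}{6\pi\eta}\Big(\frac{\rho|\omega|}{2\eta}\Big)^{1/2}\Big]\mathbf e\right|\le m(|\omega|\tau_p)\;\mathbf e\cdot D\mathbf e,\qquad m(z)=\min(z^{3/2},z^{1/2}). \tag{23}$$

There is no term linear in $\omega$, and the power 3/2 cannot be raised. For a neutrally buoyant sphere, Eq. (11) gives $\mathcal R\sim x^3/(3\sqrt2)\approx0.236x^3$. The corresponding coefficient in (21), valid for all neutrally buoyant shapes, is $0.276$.

### 3.4. An extremal property of the sphere

Now let $s>0$. Then $\mathbf e\cdot Y\mathbf e$ is the maximum of $2\mathbf e\cdot v(\mathbf r_0)-\|v\|^2-s\int\varrho|v|^2d^3r$ over real $v\in V_K\cap L^2$. Replacing $\varrho$ by $\max(\varrho,\rho)$ cannot increase it and leaves $M_e$ unchanged. For a lower bound we may therefore assume $\varrho\ge\rho$.

Taking $v=u$ and $v=v^{\mathbf c}$ in (7), and writing $\mathbf F=\mathbf F(f)$, we get

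$$\mathbf e\cdot Y\mathbf e=(f,Gf)+s\int_K(\varrho-\rho)|u|^2d^3r,\qquad\mathbf e-\mathbf F=s\int_K(\varrho-\rho)\,u\,d^3r. \tag{24}$$

By the Cauchy–Schwarz inequality, the second term of $\mathbf e\cdot Y\mathbf e$ is at least $|\mathbf e-\mathbf F|^2/(sM_e)$. If $M_e=0$, then $\mathbf F=\mathbf e$.

To bound the first term, shift $I_{\mathbf n}$ to $[-a,a]$, with $a=R_{\mathbf n}$. Let $\Lambda(p)=p$ on this interval and $\Lambda(p)=a\,\mathrm{sgn}(p)\,e^{-\alpha(|p|-a)}$ outside it. Then

$$\int(\Lambda'^2+\alpha^2\Lambda^2)\,dp=2a\big(1+\alpha a+\alpha^2a^2/3\big).$$

By (15), $(1-\mathbf{nn})\mathbf F=\int f_{\mathbf n}\Lambda'dp$. The Cauchy–Schwarz inequality in Fourier space gives

$$|(1-\mathbf{nn})\mathbf F|^2\le2a\Big(1+\alpha a+\frac{\alpha^2a^2}3\Big)\int\frac{\kappa^2|\hat f_{\mathbf n}|^2}{\kappa^2+\alpha^2}\,\frac{d\kappa}{2\pi}.$$

The directional average of the last integral is $2\pi\eta(f,Gf)$. Hence $(f,Gf)\ge\mathbf F\cdot B(s)\mathbf F$, where

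$$B(s)=\frac1{4\pi\eta}\Big\langle\frac{1-\mathbf{nn}}{R_{\mathbf n}(1+\alpha R_{\mathbf n}+\alpha^2R_{\mathbf n}^2/3)}\Big\rangle_{\mathbf n}.$$

We minimize the sum of the two bounds over $\mathbf F$ and then use $R_{\mathbf n}\le R$. In the sense of quadratic forms,

$$Y(s)\ge\big[B(s)^{-1}+sM_e\big]^{-1}\ge\frac1{\gamma+\gamma(s\tau_R)^{1/2}+M^*s},\qquad M^*=M_e+2\pi\rho R^3. \tag{25}$$

The last expression is exactly the admittance (11) of the homogeneous sphere with diameter $2R$ and mass $\frac43\pi\rho R^3+M_e$. This does not follow from comparison with an enclosing body, since a set of diameter $2R$ need not fit into a ball of radius $R$.

## 4. Attenuation of NMR signals from particles of arbitrary shape

The square-root term in (23) contains no property of the particle. Its contribution to (2) is $-H$, where

$$H=\frac{k_BT}{6\pi\eta}\int\Big(\frac{\rho|\omega|}{2\eta}\Big)^{1/2}|\hat{\mathbf q}|^2\frac{d\omega}{2\pi}=\frac{k_BT}{48\pi\eta}\Big(\frac\rho{\pi\eta}\Big)^{1/2}\iint_{\mathbb R^2}\frac{|\mathbf q(t')-\mathbf q(t'')|^2}{|t'-t''|^{3/2}}\,dt'dt''. \tag{26}$$

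The second form follows from Parseval's identity and $\int_0^\infty(1-\cos\theta)\theta^{-3/2}d\theta=\sqrt{2\pi}$. Applying (23) to the real and imaginary parts of $\hat{\mathbf q}$, we obtain

$$\boxed{\;|\Phi-\Phi_E+H|\le\int m(|\omega|\tau_p)\,\hat{\mathbf q}^*\cdot D\hat{\mathbf q}\,\frac{d\omega}{2\pi}\;} \tag{27}$$

for every particle, spin site and waveform, and for a sequence of any duration. The direction of the gradient may vary in time.

For a fixed direction the right side equals $\varepsilon\Phi_E$, with

$$\varepsilon=\frac1b\int m(|\omega|\tau_p)\,|\hat q|^2\frac{d\omega}{2\pi}. \tag{28}$$

In a mixture of particles, let $\tau_p$ be the largest of their times (6). Since $H$ is the same for all spins, it can be taken out of the average (3). For $\varepsilon\le1$,

$$\boxed{\;S_E\big((1+\varepsilon)b\big)\le e^{-H}S\le S_E\big((1-\varepsilon)b\big).\;} \tag{29}$$

Multiplication by the known number $e^{-H}$ thus removes the memory from the measured signal, up to a relative uncertainty $\varepsilon$ in $b$. The distribution of shapes, orientations and spin sites need not be known.

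The factor cannot be removed by shaping the pulses. Keeping in (26) only the pairs with one time outside $[0,t]$, and using $t'^{-1/2}+(t-t')^{-1/2}\ge2(2/t)^{1/2}$, we get $H\ge b\,(k_BT/6\pi\eta)(2\rho/\pi\eta t)^{1/2}$ for every waveform.

For the induction signal in a steady gradient, $q=\gamma_ng(t-t')$ and $b=\gamma_n^2g^2t^3/3$. Here $|\hat q|\le2|\gamma_ng|t/|\omega|$, and $\int_0^\infty m(z)z^{-2}dz=4$. Equations (26) and (28) give

$$H=\frac45\gamma_n^2g^2\frac{k_BT}{6\pi\eta}\Big(\frac\rho{\pi\eta}\Big)^{1/2}t^{5/2},\qquad\varepsilon\le\frac{48}\pi\frac{\tau_p}t. \tag{30}$$

A relative remainder of order $1/t$ is already present for the sphere, in Eq. (12) of [3].

For the echo with pulses of duration $\delta$ and separation $\Delta\ge\delta$, we have $b=\gamma_n^2g^2\delta^2(\Delta-\delta/3)$ and

$$|\hat q|^2=\frac{2\gamma_n^2g^2}{\omega^4}\big[2-2\cos\omega\delta-2\cos\omega\Delta+\cos\omega(\Delta+\delta)+\cos\omega(\Delta-\delta)\big].$$

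The terms of order 1 and $\omega^2$ in the bracket cancel. We can therefore integrate term by term, using

$$\int_0^\infty\frac{\cos\theta-1+\theta^2/2}{\theta^{7/2}}\,d\theta=\frac{4\sqrt{2\pi}}{15},\qquad\int_0^\infty\frac{1-\cos\theta}{\theta^{5/2}}\,d\theta=\frac{2\sqrt{2\pi}}3.$$

With $\Sigma_\beta=(\Delta+\delta)^\beta+(\Delta-\delta)^\beta-2\Delta^\beta-2\delta^\beta$ and $m(z)\le z^{3/2}$, the result is

$$H=\frac8{15}\gamma_n^2g^2\frac{k_BT}{6\pi\eta}\Big(\frac\rho{\pi\eta}\Big)^{1/2}\Sigma_{5/2}, \tag{31}$$

$$\varepsilon\le\frac43\Big(\frac2\pi\Big)^{1/2}\frac{\tau_p^{3/2}\,(-\Sigma_{3/2})}{\delta^2(\Delta-\delta/3)}\le\frac{2.13\,\tau_p^{3/2}}{\delta^{1/2}(\Delta-\delta/3)}. \tag{32}$$

The last step uses $-\Sigma_{3/2}\le2\delta^{3/2}$, which follows from convexity. For $\Delta=\delta$ and $D_e=\mathbf e\cdot D\mathbf e$, the first inequality in (32) gives, for all $\delta>0$,

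$$\left|\frac\Phi b-D_e+\frac{16}5(\sqrt2-1)\frac{k_BT}{6\pi\eta}\Big(\frac\rho{\pi\eta\delta}\Big)^{1/2}\right|\le1.9\,D_e\Big(\frac{\tau_p}\delta\Big)^{3/2}. \tag{33}$$

For the centre of a sphere $D\tau_R^{1/2}=(k_BT/6\pi\eta)(\rho/\eta)^{1/2}$. Equations (31) and (33) then reproduce Eqs. (15) and (16) of [3], now with error bounds. For a neutrally buoyant sphere, $\mathcal R\sim x^3/(3\sqrt2)$ and dominated convergence show that the order $\delta^{-3/2}$ is attained.

As an example, take $\delta=100\tau_R$ and $\mu=0$. The memory changes the exponent for a sphere by 7.5%. After the correction, the error is at most 0.19% for every shape of the same diameter and every spin site.

The correction to the apparent diffusion coefficient $\Phi/b$ is additive, and it should not be scaled with $D_e$. Consider a spin in a sphere at distance $r_\perp$ from the diameter parallel to the gradient. Rotation increases $D_e$ by the factor $1+3r_\perp^2/4R^2$, which can reach $7/4$, but leaves $H$ unchanged.

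When the sequence is not long compared with $\tau_p$, Eq. (27) remains true but loses precision. In this range Eqs. (5), (9) and (25) are more useful. For any log-concave waveform they give

$$\Phi\ge b\,k_BT\;\mathbf e\cdot\big[B(s_q)^{-1}+s_qM_e\big]^{-1}\mathbf e, \tag{34}$$

which requires only the widths and the excess mass of the particle. For any sample whose particles have diameters at most $2R$ and excess masses at most $M_e$, it follows that

$$\boxed{\;-\ln S\ge\frac{b\,k_BT}{\gamma+\gamma(s_q\tau_R)^{1/2}+M^*s_q}\ge-\frac34\ln S_{\rm sph}.\;} \tag{35}$$

Here $S_{\rm sph}$ is the exact signal in the model of [3] for the sphere specified after (25). The second inequality is the upper bound in (5) applied to that sphere. One has $s_q=8/(3t)$ for the induction signal and $s_q=2(\Delta-\delta/3)/\Delta^2$ for the echo.

The first bound in (35) is the best possible for every value of $s_q$. Indeed, (25) is an equality for the sphere, and the lower bound in (5) is an equality for $q\propto e^{-s_qt'}$, $t'>0$. This function is the limit in $L^1\cap L^2$ of the log-concave echo waveforms $\max\{0,\min(nt',e^{-s_qt'}-1/n)\}$ as $n\to\infty$. For the induction signal, the bound reduces to $\gamma_n^2g^2k_BTt^4/8M^*$ at short times and to $\gamma_n^2g^2k_BTt^3/3\gamma$ at long times. These are the ballistic and diffusive laws of the sphere.

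## 5. Conclusion

The influence of hydrodynamic memory on the NMR signal was previously known for a translating sphere. We have determined it for rigid particles of arbitrary shape and mass distribution, including the rotational velocity of the spins, and for arbitrary gradient waveforms. The memory produces a factor $e^H$ common to all spins, so it can be divided out of the signal of a heterogeneous sample. The remaining error is bounded explicitly at every duration of the sequence, using only upper bounds on the diameter and density contrast. For rectangular-pulse echoes it decreases with the optimal power 3/2 of the time scale.

We have also shown that the sphere has the smallest admittance at every real Laplace frequency among particles of given diameter and excess mass. As a result, the spherical model yields a sharp lower bound on the attenuation for all shapes and all log-concave waveforms, from the ballistic to the diffusive regime.

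These statements are exact within linearized hydrodynamics of an unbounded incompressible liquid. They do not include walls, finite concentration, or the large-angle reorientation that occurs when the sequence lasts as long as the rotational diffusion time.

## References

[1] E. O. Stejskal, J. E. Tanner, J. Chem. Phys. 42 (1965) 288.

[2] J. Stepišnik, Physica B 104 (1981) 350.

[3] V. Lisý, J. Tóthová, Attenuation of the NMR signal due to hydrodynamic Brownian motion, arXiv:1803.01554.

[4] J. Tóthová, V. Lisý, NMR measurements and all-time Brownian movement with memory, arXiv:1809.09498.

[5] A. J. Baldwin, J. Christodoulou, P. D. Barker, C. M. Dobson, G. Lippens, J. Chem. Phys. 127 (2007) 114505.

[6] E. H. Hauge, A. Martin-Löf, J. Stat. Phys. 7 (1973) 259.

[7] W. E. Williams, J. Fluid Mech. 25 (1966) 589.

[8] C. Pozrikidis, Phys. Fluids A 1 (1989) 1508.

[9] B. Cichocki, B. U. Felderhof, Physica A 213 (1995) 465.

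[10] C. J. Lawrence, S. Weinbaum, J. Fluid Mech. 189 (1988) 463.

[11] W. Zhang, H. A. Stone, J. Fluid Mech. 367 (1998) 329.

[12] R. Hill, G. Power, Q. J. Mech. Appl. Math. 9 (1956) 313.

[13] J. Blawzdziewicz, E. Wajnryb, J. A. Given, J. B. Hubbard, Phys. Fluids 17 (2005) 033602.

[14] P. Mazur, D. Bedeaux, Physica 76 (1974) 235.

[15] P. D. Lax, R. S. Phillips, Scattering Theory, Academic Press, New York, 1967.

[16] A. Prékopa, Acta Sci. Math. (Szeged) 34 (1973) 335.

[17] G. P. Galdi, An Introduction to the Mathematical Theory of the Navier–Stokes Equations, 2nd ed., Springer, New York, 2011, Sec. III.3.
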